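\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\sub}[1]{\medskip\refstepcounter{thm}\noindent{\bf \thethm. #1}}

\begin{document}

\title[The genus relative to a Zariski-dense subgroup]{On the genus of a division algebra relative to a Zariski-dense subgroup}
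\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a central simple algebra of degree $n$ over a finitely generated field $K$ of characteristic prime to $n$, and let $\Gamma \subset D^{\times}$ be Zariski-dense modulo the center. We study the Brauer classes that are split by all maximal subfields generated by elements of $\Gamma$. If the trace field of $\Gamma$ is $K$, these classes are finite in number. If $K$ is separable over the trace field, and the latter has transcendence degree at least $\max(4, 3n-3)$ over a global field, they are exactly the multiples of $[D]$. In the same range and in characteristic zero, the eigenvalues of a finitely generated Zariski-dense subgroup with trace field $K$ determine $D$ up to passing to the opposite algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $D$ be a central division algebra of degree $n$ over a field $K$. Its \emph{genus} $\gen(D) \subset \Br(K)$ consists of the classes of the central division algebras of degree $n$ that have, up to $K$-isomorphism, the same maximal subfields as $D$. Chernousov, Rapinchuk and Rapinchuk proved that the genus is finite whenever $K$ is finitely generated, first for $n$ prime to $\mathrm{char}\, K$ \cite{CRR2} and then in general \cite{CRR3}. It has been computed exactly, for example, for quaternion algebras over rational function fields over number fields \cite{GS}, \cite{RR}, and for constant algebras over rational function fields in $n-1$ variables \cite[Theorem 1.5]{CRR4}.

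The geometric problems that gave rise to the genus supply far fewer subfields. One knows only those generated by the elements of a Zariski-dense subgroup, which may be a free group on two generators. Whether these determine a quaternion algebra is asked in \cite[\S 2]{CRR1}. In this paper we strengthen the finiteness theorem of \cite{CRR2} in this direction, for algebras of any degree.

Let $K$ be finitely generated, and let $D$ be a central simple $K$-algebra of degree $n > 1$ prime to $\mathrm{char}\, K$. We call $\gamma \in D$ \emph{regular} if its reduced characteristic polynomial is separable, and \emph{generic} if moreover this polynomial has Galois group $S_n$. A subgroup $\Gamma \subset D^{\times}$ is \emph{dense} if its image in $G = \mathrm{PGL}_{1,D}$ is Zariski-dense. Its \emph{trace field} $K_0 \subset K$ is generated by the traces $\tr\, \Ad \gamma$, $\gamma \in \Gamma$. This field is infinite, and we let $d(K_0)$ be its transcendence degree over any global subfield. Set
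$$
\Br(\Gamma) = \{ \beta \in \Br(K) \mid \beta \ \text{is split by} \ K[\gamma] \ \text{for every regular} \ \gamma \in \Gamma \}.
$$

\noindent {\bf Theorem 1.} {\it Let $\Gamma \subset D^{\times}$ be a dense subgroup with trace field $K_0$.

{\rm (1)} If $K_0 = K$, then $\Br(\Gamma)$ is finite.

{\rm (2)} If $K/K_0$ is separable and $d(K_0) \geqslant \max(4, 3n-3)$, then $\Br(\Gamma) = \langle [D] \rangle$.}

\medskip

Suppose $D$ is a division algebra. Then $\gen(D) \subset \Br(\Gamma)$ for every $\Gamma$, so part (1) for $\Gamma = D^{\times}$ gives the main theorem of \cite{CRR2} (cf. \ref{SS:Full}). In the situation of part (2), a central division algebra of degree $n$ contains all the maximal subfields $K(\gamma)$, $\gamma \in \Gamma$, if and only if its class generates $\langle [D] \rangle$. So there are exactly $\varphi(e)$ such algebras, where $e$ is the exponent of $D$, however small $\Gamma$ may be. The estimate in \cite{CRR2}, which uses all maximal subfields, depends on the ramification of $D$ and on the order of an unramified Brauer group ${}_n\Br(K)_V$.

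Part (1) is close to \cite[Theorem 1.8]{CRR4}, which treats weakly commensurable subgroups in characteristic zero. The main point is part (2), which is an immediate consequence of the following.

\medskip

\noindent {\bf Theorem 2.} {\it Under the assumptions of Theorem {\rm 1(2)}, let $B \subset \Br(K)$ be a finite set. Then $[\Gamma, \Gamma]$ contains a generic element $\gamma$ of infinite order such that every class in $B$ split by $K(\gamma)$ is a multiple of $[D]$.}

\medskip

One can take $B = {}_n\Br(K)_V$, so a single subfield suffices for all algebras with good reduction on a given model. Since $K$ may be larger than $K_0$, the theorem also applies to $D \otimes_K F$, with the same $\Gamma$, for every finitely generated separable extension $F/K$.

Subfields cannot distinguish the generators of $\langle [D] \rangle$. Eigenvalues can. Following \cite{PR}, two semisimple elements are \emph{weakly commensurable} if the multiplicative groups generated by their eigenvalues have nontrivial intersection. Two groups are weakly commensurable if each semisimple element of infinite order in either group is weakly commensurable to such an element of the other.

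\medskip

\noindent {\bf Theorem 3.} {\it Let $D$ and $D'$ be central simple algebras of degree $n$ over a finitely generated field $K$ of characteristic zero with $d(K) \geqslant \max(4, 3n-3)$. Let $\Gamma \subset \mathrm{SL}_1(D)$ and $\Gamma' \subset \mathrm{SL}_1(D')$ be finitely generated dense subgroups with trace field $K$. If they are weakly commensurable, then $D' \simeq D$ or $D' \simeq D^{\mathrm{op}}$.}

\medskip

It was shown in \cite{CRR4} that there are finitely many possibilities for $D'$, with no condition on $d(K)$.

We now outline the proof of Theorem 2. Ramification cannot separate unramified classes, so we use a finer invariant. Let $X$ be a model of $K$. If $K(\gamma)$ splits $\beta \in \Br(X)$, then some lift of $\beta$ to $H^2(X, \mu_n)$ vanishes on the locus where the spectral cover of $\gamma$ is regular and totally ramified (\S\ref{S:Obstr}). To use this we must control $\gamma$ along subvarieties of positive dimension. That is possible along a subvariety on which an element of $\Gamma$ acquires finite order, because $\Gamma$ then has a nontrivial congruence subgroup there (\S\ref{S:Congr}). A Lefschetz-type argument shows that a union of three such subvarieties detects $\beta$ (\S\ref{S:Lef}). These steps are combined in \S\ref{S:Pf2}. Theorem 1(1) is proved in \S\ref{S:Ram} and Theorem 3 in \S\ref{S:WC}.

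Several ideas are borrowed. The treatment of congruence subgroups follows the proofs of strong approximation \cite{We}, \cite{Pink}. Lemma \ref{L:Grid} is modelled on Nori's proof of the Basic Lemma \cite{Nori}. Lemma \ref{L:Obstr} is a ramified analogue of the selectivity obstruction for quaternion orders \cite{CF}.

We expect Theorem 1(2) to hold as soon as $K_0$ is not a global field. We do not prove this: our method needs a lower bound on $d(K_0)$ that grows with $n$ (see \ref{SS:Limits}).

\sub{Notations and conventions.}\label{SS:Not} Cohomology is \'etale, with coefficients in $\mu_n$ unless others are shown, and $\Br(S) = H^2(S, \Gm)$. If $S$ is regular and integral, this group embeds in the Brauer group of the function field \cite{Gr}. For $T \subset S$ closed with open complement $j$, we set $H^q(S, T; \cF) = H^q(S, j_!j^*\cF)$. Subscripts on schemes denote preimages.

By \emph{generic base change} we mean \cite[Th. finitude, 1.9]{Del}: for a morphism of schemes of finite type over a noetherian base $S$ on which $n$ is invertible, the direct images of a constructible $\Z/n\Z$-sheaf are, over a dense open subset of $S$, constructible, almost all zero, and compatible with every base change. Taking for $S$ the spectrum of a field, one sees that direct images of $\mu_n$ under an \'etale locally trivial fibration commute with base change.

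We let $\fg_K \subset D$ be the space of elements of reduced trace zero, put $r = n^2 - 1$, and write $x^0$ for the component of $x \in D$ in $\fg_K$. Replacing $\Gamma$ by $K^{\times}\Gamma$ changes neither the subfields nor $[\Gamma, \Gamma]$, so in \S\S\ref{S:Congr}--\ref{S:Pf2} we assume that $K^{\times} \subset \Gamma$.

\section{Congruence subgroups of a dense subgroup}\label{S:Congr}

The function $\tr\, \Ad$ is not constant on $G$, so it takes infinitely many values on $\Gamma$. The elements of finite order in $\mathrm{GL}_r(K)$ have only finitely many traces. Hence $K_0$ is infinite, and $\Ad \Gamma$ contains an element of infinite order.

The next lemma is a form of Vinberg's theorem \cite{Vin}.

\begin{lemma}\label{L:Ring}
Let $\Lambda \subset \End_K(\fg_K)$ be the subring generated by $\Ad \Gamma$, and let $C = \Lambda \cap K$. Then $K_0$ is the fraction field of $C$, and there is a $K_0$-form $G_0$ of $G$ whose Lie algebra $\fg_{K_0} \subset \fg_K$ satisfies $K_0\Lambda = \End_{K_0}(\fg_{K_0})$. In particular, $\Lambda$ is Zariski-dense in $\End_K(\fg_K)$.
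\end{lemma}
\begin{proof}
As $n$ is invertible, $\fg_K$ is an absolutely irreducible $G$-module, so $K\Lambda = \End_K(\fg_K)$. Thus $\Lambda$ is a prime ring with a polynomial identity, and its center is $C$. Let $F$ be the fraction field of $C$. By Posner's theorem \cite[1.7.9]{Row}, $F\Lambda$ is a finite-dimensional central simple $F$-algebra, hence an $F$-form of $\End_K(\fg_K)$. Taking traces gives $K_0 \subset F$. Conversely, $c = \tr(c\theta)/\tr(\theta) \in K_0$ for $c \in C$ and $\theta \in \Lambda$ of nonzero trace. So $F = K_0$.

Let $G_0$ be the Zariski closure of $\Ad \Gamma$ in $(K_0\Lambda)^{\times}$. It is a $K_0$-form of $G$. Its Lie algebra is stable under $\Lambda$, and the asserted equality follows by comparing dimensions. Finally, $\Lambda$ contains $c\mathrm{M}_r(C)$ for some $c \neq 0$, and $C$ is infinite.
\end{proof}

\sub{Models.}\label{SS:Models} Choose a finitely generated subring $C_0 \subset C$ with fraction field $K_0$. Then choose a finitely generated subgroup $\Delta \subset \Gamma$ such that the ring $\Z[\Ad \Delta]$ contains $C_0$ and spans $\End_{K_0}(\fg_{K_0})$. We may put any given finite subset of $\Gamma$ into $\Delta$. Spreading out, we obtain:
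\begin{itemize}
\item a localization $R_0$ of $C_0$ in which $n$ is invertible, and a finitely generated faithfully flat $R_0$-algebra $R$ with fraction field $K$;
\item a free Lie $R_0$-lattice $\fg_0 \subset \fg_{K_0}$ such that $R_0[\Ad \Delta] = \End_{R_0}(\fg_0)$ and $\ad \colon \fg_0 \to \End_{R_0}(\fg_0)$ has an $R_0$-linear retraction $\rho$;
\item an Azumaya order $\cA = R \oplus \fg$ in $D$, where $\fg = \fg_0 \otimes_{R_0} R$, such that $\Delta \subset \cA^{\times}$.
\end{itemize}
We call these data a \emph{model}. The properties survive further localization of $R_0$. We may also shrink $\Spec R$, provided we then shrink $\Spec R_0$ to restore surjectivity.

Let $N$ be a normal subgroup of $\Delta$. The $R$-span of the elements $\nu^0$, $\nu \in N$, is stable under $\End_R(\fg)$, so it equals $I(N)\fg$ for an ideal $I(N) \subset R$. This ideal defines the closed subscheme on which $N$ is central, that is, on which $\Ad N$ is trivial. In particular it is extended from $R_0$.

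\begin{lemma}\label{L:Comm}
Let $N, N'$ be normal subgroups of $\Delta$ and $J = I(N)I(N')$. Then $[N, N'] \subset 1 + J\cA$ and $I([N, N']) + J^2 = J$.
\end{lemma}
\begin{proof}
We have $\nu\nu'\nu^{-1}\nu'^{-1} - 1 = (\nu^0\nu'^0 - \nu'^0\nu^0)(\nu'\nu)^{-1}$, and these Lie brackets span $J[\fg, \fg] = J\fg$. So the coordinates of the elements $\mu - 1$, $\mu \in [N, N']$, generate $J$. Since $1 = \mathrm{Nrd}(\mu) \equiv 1 + \mathrm{Trd}(\mu - 1) \bmod J^2$, we have $\mu - 1 \equiv \mu^0 \bmod J^2\cA$.
\end{proof}

\begin{prop}\label{P:Free}
Let $N_i$ be normal subgroups of $\Delta$, and let $J$ be either $I(N_1)I(N_2)$ or $I(N_1)I(N_2)I(N_3)$. Write $J = J_0R$ with $J_0 \subset R_0$. For every $\eta \in J_0\fg_0$ there are $\gamma \in [\Delta, \Delta]$ and $s \in R_0^{\times}$ such that
$$
\gamma \equiv 1 + s\eta \pmod{J^2\cA}.
$$
\end{prop}
\begin{proof}
Put $N = [N_1, N_2]$ in the first case and $N = [[N_1, N_2], N_3] \cdot [[N_1, N_3], N_2]$ in the second. We claim that $N \subset 1 + J\cA$ and $I(N) + J^2 = J$. In the first case this is Lemma \ref{L:Comm}. In the second, the inclusion follows by applying that lemma twice, and the equality can be checked at maximal ideals $\mathfrak{m} \supset J$. If $\mathfrak{m}$ contains $I(N_1)I(N_2)$, then this product agrees with $I([N_1, N_2])$ at $\mathfrak{m}$ by Nakayama's lemma, and the first factor of $N$ gives the equality. Otherwise $\mathfrak{m} \supset I(N_3)$, and we use the second factor.

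For $\nu \in N$ we have $\nu - 1 \equiv \nu^0 \equiv \rho(\Ad \nu - 1)$ modulo $J^2$, and the last element lies in $\fg_0 \cap J\fg = J_0\fg_0$. So $\nu \mapsto \nu - 1$ defines a homomorphism
$$
N \longrightarrow J_0\fg_0/J_0^2\fg_0 \subset J\fg/J^2\fg.
$$
By the claim its image spans $J\fg/J^2\fg$ over $R$. By faithful flatness it spans $J_0\fg_0/J_0^2\fg_0$ over $R_0$. The image is a module over $\Z[\Ad \Delta]$, hence over $C_0$. It remains to clear denominators.
\end{proof}

\sub{Elements with independent eigenvalues.}\label{SS:Indep} Assume that $K/K_0$ is separable. Let $k = \Q$ in characteristic zero, and $k = \F_p(u)$ with $u \in C_0 \setminus K_0^p$ in characteristic $p$. Then $K_0/k$ is separable of transcendence degree $d = d(K_0)$.

\begin{prop}\label{P:Indep}
If $d \geqslant 3(n-1)$, then $\Gamma$ contains regular elements $h_1, h_2, h_3$ of reduced norm $1$ such that the $3(n-1)$ middle coefficients of their characteristic polynomials have linearly independent differentials in $\Omega_{K/k}$.
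\end{prop}
\begin{proof}
Extend a basis of $\mathrm{Der}_k(K_0)$ to derivations $\partial_1, \ldots, \partial_d$ of $K^{\mathrm{sep}}$, and identify $D \otimes K^{\mathrm{sep}}$ with a matrix algebra. Put $z_j(\gamma) = (\partial_j\gamma \cdot \gamma^{-1})^0$. Then $\gamma \mapsto (z_1(\gamma), \ldots, z_d(\gamma); \gamma)$ is a homomorphism from $\Gamma$ to $\fg^d \rtimes G$. Here, and only in this proof, $\fg$ and $G$ stand for their points over $\bar{K}$. We claim that the Zariski closure $H$ of the image is the whole group.

The group $H$ maps onto $G$. The closed subgroup $H \cap \fg^d$ is stable under $\Lambda$, hence under $\End(\fg)$ by Lemma \ref{L:Ring}. So it equals $\fg \otimes V$ for a subspace $V \subset \bar{K}^d$. Suppose that a nonzero linear form $(b_j)$ vanishes on $V$. It maps $H$ onto a closed subgroup $H' \subset \fg \rtimes G$ for which $H' \to G$ is bijective. The elements of finite order prime to $\mathrm{char}\, K$ are dense in $G$, and therefore in $H'$. Such an element has the form $(w - \Ad(g)w; g)$, so the function $(z; g) \mapsto \tr(\ad z \circ \Ad g)$ vanishes on it. Thus this function vanishes on $H'$. But its value at the image of $\gamma$ is $\sum b_j\partial_j(\tr\, \Ad \gamma)$. Hence $\sum b_j\partial_j$ kills $K_0$, a contradiction. This proves the claim.

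Let $\phi \colon G \to \mathbb{A}^{n-1}$ send $x$ to the middle coefficients of the characteristic polynomial of $x^n/\mathrm{Nrd}(x)$. Since $n$ is invertible, $\phi$ is generically smooth, as one sees on a maximal torus. We have $\partial_j(\phi(\gamma)) = d\phi_{\gamma}(z_j(\gamma))$. So the requirements on $h_i = \gamma_i^n/\mathrm{Nrd}(\gamma_i)$ define an open subset of $(\fg^d \rtimes G)^3$, which is nonempty because $d \geqslant 3(n-1)$. By the claim it contains a triple from $\Gamma$.
\end{proof}

\section{Ramification: proof of Theorem 1(1)}\label{S:Ram}

Suppose $K_0 = K$. Choose a model in which $R = R_0$ is smooth of finite type over $\Z[1/n]$ or $\F_p$, and in which $\Ad \Delta$ is infinite. Let $V$ be the set of valuations attached to the height one primes of $R$. The group ${}_n\Br(K)_V$ of $n$-torsion classes unramified at all $v \in V$ is finite \cite[Appendix]{CRR2}. So it is enough to prove the following.

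\begin{prop}
$\Br(\Gamma) \subset {}_n\Br(K)_V$.
\end{prop}
\begin{proof}
Let $\beta \in \Br(\Gamma)$. Since $\Gamma$ contains regular elements, $n\beta = 0$. Suppose that the residue $\chi \in H^1(K^{(v)}, \Z/n\Z)$ of $\beta$ at some $v \in V$ is nonzero. By Chebotarev's theorem \cite{Se}, the divisor of $v$ has a regular closed point $x$ at which $\chi$ is unramified and nontrivial. A regular system of parameters at $x$ gives a valuation $\bar{w}$ of $K^{(v)}$ centered at $x$ with residue field $\kappa(x)$. Let $w$ be the composite of $v$ and $\bar{w}$. Then $R \subset \cO_w \subset \cO_v$.

Let $N$ be the kernel of reduction of $\Delta$ at $x$. It has finite index, so $J = I(N)^2$ is a nonzero ideal vanishing at $x$. Choose $f \in J$ generating $J\cO_w$. Since $\kappa(x)$ is finite, $\cA \otimes \kappa(x)$ is a matrix algebra. Choose $y \in \fg$ whose reduction at $x$ is regular and has an eigenvalue in $\kappa(x)$. By Proposition \ref{P:Free} there is $\gamma \in \Gamma$ with $\gamma \equiv 1 + sfy \bmod J^2\cA$. Then $\xi = (\gamma - 1)/sf$ lies in $\cA \otimes \cO_w$ and has the same reduction as $y$.

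Thus $\gamma$ is regular, and $\cO_w[\xi]$ is a finite \'etale $\cO_w$-algebra with a $\kappa(x)$-point. In particular $K[\gamma]$ is unramified at $v$. As it splits $\beta$, the character $\chi$ vanishes on its residue algebra at $v$. So $\chi$ vanishes on the normal ring $\cO_w[\xi] \otimes_{\cO_w} \cO_{\bar{w}}$. Evaluating at the $\kappa(x)$-point gives $\chi(x) = 0$, a contradiction.
\end{proof}

\section{Two Lefschetz theorems}\label{S:Lef}

In this section $k$ is an infinite field in which $n$ is invertible, and sheaves are constructible sheaves of $\Z/n\Z$-modules. The first result is due to Deligne (see \cite[Appendix]{Ka} and \cite[Lemma 3.3]{Bei}). We recall the argument.

\begin{lemma}\label{L:Weak}
Let $V \subset \PP^N_k$ be a locally closed local complete intersection of pure dimension $e$, and let $\cF$ be locally constant on $V$. For a general linear subspace $\Pi$ of codimension $c$, we have $H^q(V, V \cap \Pi; \cF) = 0$ for $q \leqslant e - c$.
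\end{lemma}
\begin{proof}
By the Hochschild--Serre spectral sequence and d\'evissage, we may assume that $k$ is algebraically closed and $n$ is prime. The condition on $\Pi$ is constructible, so by induction we may assume $c = 1$. Let $j \colon V \to \bar{V}$ be the inclusion in the closure. By generic base change for the universal hyperplane, $Rj_*\cF$ commutes with restriction to a general $\Pi$. The group in question is then $H^q_c(\bar{V} \setminus \Pi, Rj_*\cF)$. The complex $\cF[e]$ is perverse \cite[1.4]{Ill}, so $Rj_*\cF[e] \in {}^pD^{\geqslant 0}$. Since $\bar{V} \setminus \Pi$ is affine, the group vanishes for $q < e$ by Artin's theorem \cite[4.1.2]{BBD}.
\end{proof}

\begin{lemma}\label{L:Grid}
Let $A_1, \ldots, A_l$ be affine spaces over $k$, and let $P_i \subset A_i$ be Zariski-dense sets of closed points. Let $f = (f_i) \colon M \to A_1 \times \cdots \times A_l$ be of finite type, and let $\cF$ be a sheaf on $M$ whose cohomology on the geometric generic fiber vanishes in degrees $< e$. Then there are points $a_i \in P_i$ and a dense open $U \subset \prod A_i$ such that
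$$
H^q\Bigl(M_U, \, M_U \cap \bigcup_i f_i^{-1}(a_i); \, \cF\Bigr) = 0 \quad \text{for} \ q < e + l.
$$
\end{lemma}
\begin{proof}
For $l = 0$ use the Hochschild--Serre spectral sequence. Let $l > 0$. Choose a dense open $U_1 \subset \prod A_i$ over which the sheaves $R^qf_*\cF$ are locally constant and commute with base change. They vanish there for $q < e$. Choose $a_1 \in P_1$ in the projection of $U_1$. Put $M' = M_{U_1}$, and let $\cF'$ be the extension by zero of $\cF$ from $M' \setminus f_1^{-1}(a_1)$ to $M'$.

Let $T$ be the geometric generic fiber of $U_1 \to A' = A_2 \times \cdots \times A_l$, and let $T_1 \subset T$ be the preimage of $a_1$. Then $T$ is connected, and $T_1$ is nonempty because $a_1 \times A'$ is irreducible and meets $U_1$. The cohomology of $\cF'$ on the geometric generic fiber of $M' \to A'$ is $H^q(T, T_1; Rf_*\cF)$. This is zero for $q < e$. For $q = e$ it consists of the sections of the locally constant sheaf $R^ef_*\cF$ vanishing on $T_1$, so it is zero too. By induction, applied to $M' \to A'$, $\cF'$ and $e + 1$, we get $a_2, \ldots, a_l$ and $U' \subset A'$. Take $U = U_1 \cap (A_1 \times U')$.
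\end{proof}

\section{An obstruction to splitting}\label{S:Obstr}

Let $S$ be a scheme with an Azumaya algebra $\cA$ of degree $n$ and a line bundle $\cO(1)$. A section $\xi$ of $\cA \otimes \cO(1)$ has a characteristic polynomial $t^n + c_1t^{n-1} + \cdots + c_n$. Its zero scheme in the total space of $\cO(1)$ is the \emph{spectral cover} $\pi \colon Y \to S$, which is finite and locally free of degree $n$.

\begin{lemma}\label{L:Obstr}
Assume that $S$ is regular and integral, with $n$ invertible. Let $O \subset S$ be open, and let $W \subset O$ be a subscheme on which $c_1, \ldots, c_n$ vanish. If $\beta \in {}_n\Br(S)$ becomes trivial in $\Br(Y_O)$, then $\beta$ has a lift $c \in H^2(S, \mu_n)$ with $c|_W = 0$.
\end{lemma}
\begin{proof}
Consider the complexes
$$
\mathscr{C}_0 = [\Gm \xrightarrow{\ n\ } \Gm] \simeq \mu_n \qquad \text{and} \qquad \mathscr{C} = [\pi_*\Gm \xrightarrow{\ \mathrm{Nm}\ } \Gm]
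$$
in degrees $0$ and $1$. There is a map $\mathscr{C}_0 \to \mathscr{C}$ given by the inclusion in degree $0$ and the identity in degree $1$. It maps the Kummer sequence of $O$ to the exact sequence
$$
\mathrm{Pic}(O) \longrightarrow H^2(O, \mathscr{C}) \longrightarrow \Br(Y_O).
$$
So the image in $H^2(O, \mathscr{C})$ of any lift of $\beta$ comes from a line bundle on $O$. This bundle extends to $S$. Correcting the lift by its Chern class, we obtain a lift $c$ with trivial image in $H^2(O, \mathscr{C})$.

The scheme $Y_W$ is given by $t^n = 0$. It has the section $\sigma$ given by $t = 0$, and $\mathrm{Nm}(y) = \sigma^*(y)^n$ for any function $y$ on $Y_W$. Hence $(\sigma^*, \mathrm{id})$ is a retraction of the map $\mathscr{C}_0 \to \mathscr{C}$ formed over $W$. It follows that $c|_W = 0$.
\end{proof}

\section{Proof of Theorem 2}\label{S:Pf2}

Let $k$ and $h_1, h_2, h_3$ be as in \ref{SS:Indep} and Proposition \ref{P:Indep}. Our assumption on $d = d(K_0)$ implies that $d \geqslant n + 2$.

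\sub{The model.}\label{SS:Model} Choose a model with $k \subset R_0$ and $h_i \in \Delta$, such that $X_0 = \Spec R_0$ is a smooth $k$-variety of dimension $d$ and $f \colon X = \Spec R \to X_0$ is smooth. Let $A = \mathbb{A}^{n-1}_k$ be the space of monic polynomials of degree $n$ with constant term $(-1)^n$, and let $\lambda_i \colon X \to A$ be given by the characteristic polynomial of $h_i$. After shrinking, we may assume that:
\begin{itemize}
\item the discriminants of the $h_i$ are units, and $(\lambda_1, \lambda_2, \lambda_3) \colon X \to A^3$ is smooth;
\item $B \subset \Br(X)$;
\item the sheaves $R^qf_*\mu_n$ are locally constant and commute with base change;
\item the scheme $M \subset \fg$ of regular nilpotent elements is the base change of a cone $M_0 \subset \fg_0$ over $X_0$.
\end{itemize}
The last condition can be met because the regular nilpotent orbit is defined over $K_0$ in $\mathrm{Lie}\, G_0$. The scheme $M$ is open in the complete intersection $c_2 = \cdots = c_n = 0$ in $\fg$. The map $M \to X$ is an \'etale locally trivial fibration with smooth geometrically irreducible fibers.

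\sub{The torsion locus.}\label{SS:Z} For $m$ prime to $\mathrm{char}\, k$, let $S_m \subset A$ be the scheme of separable polynomials modulo which $t^m$ is a constant. In terms of the roots, it is given by $t_1^m = \cdots = t_n^m$ and $t_1 \cdots t_n = 1$, with the $t_i$ distinct. So $S_m$ is finite \'etale over $k$, and $\bigcup_m S_m$ is dense in $A$. Put
$$
Z_i = \lambda_i^{-1}(S_m), \qquad Z = Z_1 \cup Z_2 \cup Z_3.
$$
The elements $1, h_i, \ldots, h_i^{n-1}$ span a direct summand of $\cA$ of rank $n$. Hence $Z_i$ is the subscheme on which $h_i^m$ is central, and its ideal is $I(N_i)$, where $N_i$ is the normal closure of $h_i^m$ in $\Delta$.

\begin{prop}\label{P:Detect}
Let $T$ be an integral $k$-variety with a dominant map to $X$. For a suitable $m$, there is a connected component $Z^*$ of $Z$ such that the map $H^2(T, T_{Z^*}) \to H^2(k(T))$ is zero. In particular $Z \neq \emptyset$, and $H^2(T, T_Z) \to H^2(k(T))$ is zero.
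\end{prop}
\begin{proof}
Apply Lemma \ref{L:Grid} to $T \to A^3$ with $\cF = \mu_n \oplus \Z/n\Z$, $e = 0$ and $P_i = \bigcup_m S_m$. Choose $m$ with $a_1, a_2, a_3 \in S_m$. Let $T' \subset T_U$ be the union of the three fibers. Then $H^q(T_U, T'; \cF) = 0$ for $q \leqslant 2$. The cases $q = 0, 1$ show that $T'$ is nonempty and connected, so it maps into a single component $Z^*$. Both maps in the statement factor through $H^2(T_U, T') = 0$.
\end{proof}

We fix $m$ as in the proposition for $T = M$. Let $J = I(N_1)I(N_2)I(N_3) = J_0R$, and let $b \colon \tilde{X} \to X$ be the blow-up of $J$. It is the pull-back of the product of three copies of the blow-up of $A$ in $S_m$. So $\tilde{X}$ is smooth, and $J\cO_{\tilde{X}} =: \cO(1)$ is the ideal of a normal crossings divisor $E = E_1 + E_2 + E_3$ with smooth $E_j$. By flatness, $\tilde{X}$ and the $E_j$ are pulled back from the blow-up $\tilde{X}_0$ of $J_0$. Let $E_0 \subset \tilde{X}_0$ be the divisor corresponding to $E$.

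The cone $M_0$ defines a subscheme $\cN_0$ of the total space of $\fg_0 \otimes \cO(1)$ over $\tilde{X}_0$. Let $\cN \to \tilde{X}$ be its base change. Over $\tilde{X} \setminus E = X \setminus Z$ it coincides with $M$.

\sub{The element $\gamma$.}\label{SS:Gamma} Choose a finite-dimensional $k$-subspace $L \subset J_0$ that contains generators of $J_0$ and their products with generators of the $k$-algebra $R_0$. It gives an immersion of $\tilde{X}_0$ in the projective space of lines $\PP(L^*)$. A basis $e_1, \ldots, e_r$ of $\fg_0$ then gives an immersion of the total space of $\fg_0 \otimes \cO(1) = \cO(1)^r$ in $\PP(L^* \oplus k^r)$.

The graph of a section $\eta = \sum \ell_ie_i$, with $\ell_i \in L$, is cut out by a linear subspace of codimension $r$. The subspaces arising in this way form a dense open subset of the Grassmannian. We take $\eta$ general, and put
$$
W_0 = E_0 \cap \eta^{-1}(\cN_0), \qquad W = W_0 \times_{X_0} X \subset E.
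$$
Via $\eta$, the scheme $W_0$ is a general linear section of codimension $r$ of $(\cN_0)_{E_0}$. The latter is a local complete intersection of pure dimension $r + d - n$, and $d - n \geqslant 2$. Applying Lemma \ref{L:Weak} to the pull-backs of the sheaves $R^qf_*\mu_n$, we obtain
\begin{equation}\label{E:W}
H^q(\cN_E, W) = 0 \quad \text{for} \ q \leqslant 2.
\end{equation}
The same lemma for $\Z/n\Z$ shows that $W \neq \emptyset$. By Bertini's theorem, $W \cap E_j$ is smooth of codimension $n - 1$ in $E_j$.

By Proposition \ref{P:Free}, there is $\gamma \in [\Gamma, \Gamma]$ with $\gamma \equiv 1 + s\eta \bmod J^2\cA$. The element $\gamma - 1$ defines a section $\xi$ of $\cA \otimes \cO(1)$ on $\tilde{X}$, and $\xi|_E = s\eta|_E$. Let $\pi \colon Y \to \tilde{X}$ be its spectral cover.

\begin{lemma}\label{L:Gamma}
The scheme $Y$ is regular at all points over $W$. The element $\gamma$ is generic and has infinite order.
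\end{lemma}
\begin{proof}
Let $x \in W \cap E_j$, and trivialize $\cO(1)$ near $x$. On $E_j$ we have $c_1 = 0$, and $W \cap E_j$ is defined near $x$ by $c_2, \ldots, c_n$. So the map $(c_2, \ldots, c_n) \colon E_j \to \mathbb{A}^{n-1}$ is smooth at $x$. In particular $c_n \notin \mathfrak{m}_x^2$. All other terms of $t^n + c_1t^{n-1} + \cdots + c_n$ lie in $(\mathfrak{m}_x, t)^2$, so $Y$ is regular over $x$.

Let $\mathfrak{t}$ be the space of $n$-tuples with sum zero. The map $\mathfrak{t} \to \mathbb{A}^{n-1}$ given by the symmetric functions is finite, flat and generically \'etale of degree $n!$. Its pull-back to $\Spec \cO_{E_j, x}$ has a single closed point, and it is regular by the smoothness just proved. Hence it is integral. So the characteristic polynomial of $\xi$ has Galois group $S_n$ over the function field of the component of $E_j$ through $x$, and therefore over $K$.

Finally, the eigenvalues of $\gamma$ are distinct and reduce to $1$ at a valuation that is trivial on the prime field. So they are not all roots of unity.
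\end{proof}

\sub{End of the proof.} Let $\beta \in B$ be split by $K(\gamma)$. Then $n\beta = 0$. By Lemma \ref{L:Gamma}, there is an open $O \supset W$ in $\tilde{X}$ with $Y_O$ regular. It is integral with function field $K(\gamma)$, so $\beta$ is trivial in $\Br(Y_O)$. Lemma \ref{L:Obstr} gives a lift $c \in H^2(\tilde{X})$ of $\beta$ that vanishes on $W$. By (\ref{E:W}), the pull-back of $c$ to $\cN$ vanishes on $\cN_E$, so it comes from $H^2(\cN, \cN_E)$.

Let $j$ and $\tilde{\jmath}$ be the inclusions of $X \setminus Z$ in $X$ and $\tilde{X}$. Let $\mathscr{K}$ be the derived direct image of $\mu_n$ under $M_{X \setminus Z} \to X \setminus Z$. Both $\cN \to \tilde{X}$ and $M \to X$ are \'etale locally trivial, and $b$ is proper. Therefore
$$
H^2(\cN, \cN_E) = H^2(\tilde{X}, \tilde{\jmath}_!\mathscr{K}) = H^2(X, j_!\mathscr{K}) = H^2(M, M_Z),
$$
compatibly with restriction to the common generic point. By the choice of $m$, the class $c$ vanishes over the function field of $M$. Hence so does $\beta$.

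Let $F$ be the function field of the Severi--Brauer variety of $D$. The smooth geometrically integral $F$-variety $M_F$ has a rational point, so $\Br(F) \to \Br(F(M_F))$ is injective. Thus $F$ splits $\beta$. By Amitsur's theorem \cite{Am}, $\Br(F/K) = \langle [D] \rangle$. This proves Theorem 2, and with it Theorem 1(2). \hfill $\Box$

\section{Proof of Theorem 3}\label{S:WC}

We begin with a special case of the Isogeny Theorem of \cite{PR}.

\begin{lemma}\label{L:Isog}
Let $\gamma \in \mathrm{SL}_1(D)$ be generic of infinite order and weakly commensurable to a semisimple $\gamma' \in \mathrm{SL}_1(D')$. Then there are integers $a > 0$ and $a' \neq 0$ such that $\gamma^a$ and $\gamma'^{a'}$ have the same characteristic polynomial.
\end{lemma}
\begin{proof}
Let $T \ni \gamma$ and $T' \ni \gamma'$ be maximal $K$-tori. The Galois module $X(T) \otimes \Q$ is the standard representation of $S_n$, which is absolutely irreducible. So evaluation at $\gamma$ embeds it in $\bar{K}^{\times} \otimes \Q$. In particular, the eigenvalues of $\gamma$ generate a torsion-free group. By assumption, the image of $X(T) \otimes \Q$ then meets that of $X(T') \otimes \Q$ nontrivially. By irreducibility and dimension, the two images coincide.

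So the two permutation representations of the Galois group on $n$ letters have the same character. They differ by an automorphism of $S_n$ that preserves transpositions, hence are isomorphic as actions. After identifying them, the two evaluation maps differ by a nonzero rational scalar. Clearing its denominator and killing roots of unity gives $a$ and $a'$.
\end{proof}

By symmetry, it is enough to show that $[D'] \in \{0, \pm [D]\}$. For $n = 2$, take $\gamma$ from Theorem 2 with $B = \{[D']\}$. By the lemma, $K(\gamma) = K(\gamma^a)$ embeds in $D'$, and we are done. Let $n \geqslant 3$, so that $d \geqslant 6$.

\sub{The choice of $\gamma$.} We repeat the construction of \S\ref{S:Pf2}, now with $X = X_0$. Since $\Gamma'$ is finitely generated, we may assume that it lies in an Azumaya $R$-order $\cA' \subset D'$. This time we choose $m$ and $Z^*$ by Proposition \ref{P:Detect} for $T = X$. The scheme $E^* = b^{-1}(Z^*)$ is a connected component of $E$. Let $\Sigma \subset Y$ be the locus where $\xi - t$ has corank $\geqslant 2$. A general $\eta$ has the following additional properties.

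\smallskip

(a) \emph{Let $\bar{W} \subset E^*$ be defined by $c_2 = \cdots = c_n = 0$. Then $H^2(E^*) \to H^2(\bar{W})$ is injective.} Indeed, $\bar{W}$ is a general linear section, of dimension $d - n \geqslant 2$, of the bundle of nilpotent cones over $E^*$. This bundle is a local complete intersection, so Lemma \ref{L:Weak} applies. It also has a zero section, so $H^2(E^*)$ injects into its cohomology.

\smallskip

(b) \emph{On the total space of $\cO(1)|_{E_j}$, the section $\xi - t$ is transversal to the loci of elements of each fixed rank.} This follows from generic smoothness, since $(\eta, t) \mapsto \eta(x) - t$ is surjective onto the fiber of $\cA \otimes \cO(1)$ at every point $x$.

\smallskip

(c) \emph{The scheme $\Sigma_{E^*}$ is nonempty and connected.} Indeed, the elements of corank $\geqslant 2$ in a matrix algebra form an irreducible variety of codimension $4$, and this variety is finite over $\mathfrak{sl}_n$ under $x \mapsto x^0$. By Bertini's theorem \cite[6.10]{Jou}, the part of $\Sigma$ over each irreducible component of $E$ is irreducible of dimension $d - 4 > 0$. The part over each component of $E_j \cap E_l$ is nonempty, since $d - 5 \geqslant 0$.

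\smallskip

By Lemmas \ref{L:Gamma} and \ref{L:Isog}, the order $\cA'$ contains an element $\gamma'$ with the same characteristic polynomial as $\gamma^a$, for some $a > 0$.

\sub{The singularities of $Y$.} Near a point of $Y$ over $E$ where $\xi - t$ has corank $l$, row and column operations reduce $\xi - t$ \'etale locally to $\mathrm{diag}(1_{n-l}, \psi)$. By (b), $\psi$ is a smooth map to the space of $l \times l$ matrices. So over a neighborhood $O$ of $E^*$, the scheme $Y$ is \'etale locally smooth over a generic determinantal hypersurface. Hence $Y_O$ is a normal local complete intersection, and its singular locus $\Sigma_O$ is normal of codimension $3$.

By (c), we may shrink $O$ so that $\Sigma_O$ is irreducible. Its generic point $y$ does not lie over $E$, by (b). The completed strict henselization of $Y$ at $y$ is
$$
Q = \kappa[[x_1, x_2, x_3, x_4]]/(x_1x_4 - x_2x_3), \qquad \kappa \ \text{algebraically closed}.
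$$

Let $P$ and $P_a$ be the characteristic polynomials of $\gamma$ and $\gamma^a$. The map $\cO_X[t]/P_a \to \cO_X[t]/P$, $t \mapsto t^a$, is an isomorphism near $Z$, because $P \equiv (t-1)^n$ along $Z$ and $a$ is invertible. We shrink $O$ so that it is an isomorphism over $O$.

\sub{End of the proof.} Write $\cA = \mathscr{E}nd(\mathscr{E})$ and $\cA' = \mathscr{E}nd(\mathscr{E}')$, where $\mathscr{E}$ and $\mathscr{E}'$ are vector bundles of rank $n$ twisted by $[D]$ and $[D']$. Over $O \setminus E$, the actions of $\gamma$ and $\gamma'$ turn them into twisted sheaves $\mathscr{M}$ and $\mathscr{M}'$ on $Y$. These are maximal Cohen--Macaulay of rank one.

Over $Q$, the module $\mathscr{M}$ is the cokernel of the generic $2 \times 2$ matrix. By Kn\"orrer periodicity \cite{Kn}, this module, its dual and $Q$ are the only maximal Cohen--Macaulay $Q$-modules of rank one. So for some $i \in \{0, \pm 1\}$, the reflexive hull of $\mathscr{M}' \otimes \mathscr{M}^{\otimes (-i)}$ is free at $y$. (A negative exponent denotes the dual.) Extend this hull to a reflexive sheaf $\mathscr{P}$ of rank one on $Y_O$. It is twisted by
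$$
\delta = [D'] - i[D].
$$

The sheaf $\mathscr{P}$ is invertible at all points of codimension $\leqslant 3$, since all of them except $y$ are regular. Local complete intersections of dimension $\geqslant 4$ are parafactorial \cite[XI, 3.13]{SGA2}, that is, a line bundle on the punctured spectrum is trivial. By induction on the codimension, $\mathscr{P}$ is invertible everywhere. Hence $\delta$ is trivial in $\Br(Y_O)$.

By Lemma \ref{L:Obstr}, $\delta$ has a lift $c \in H^2(\tilde{X})$ vanishing on $\bar{W}$. By (a), $c$ vanishes on $E^*$, so it comes from $H^2(\tilde{X}, E^*)$. Let $Z' = Z \setminus Z^*$. By proper base change,
$$
H^2(\tilde{X} \setminus b^{-1}(Z'), E^*) = H^2(X \setminus Z', Z^*).
$$
As $Z'$ is closed of codimension $n - 1 \geqslant 2$, purity shows that $H^2(X, Z^*)$ maps onto this group. By the choice of $m$, the class $c$ vanishes over $K$. So $\delta = 0$, and Theorem 3 is proved. \hfill $\Box$

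\section{Examples and remarks}\label{S:Ex}

\sub{The full multiplicative group.}\label{SS:Full} The group $D^{\times}$ is dense, and its trace field is $K$. To check the latter, take a regular $x \in \fg_K$ and put $P(t) = \mathrm{Nrd}(x + t)$. The rational function
$$
\phi(t) = \tr\, \Ad(x + t) = ntP'(t)/P(t) - 1
$$
has a simple pole, and maps almost all of $K$ into the infinite field $K_0$. So $\phi \in K_0(t)$, and $K/K_0$ is separable algebraic. For a nontrivial $K_0$-embedding $\sigma \colon K \to \bar{K}$, we would have $\phi(t) = \phi(\sigma t)$ on a Zariski-dense set of pairs $(t, \sigma t)$. This is impossible.

\sub{Generic matrices.} Let $D$ be the division algebra generated by two generic $n \times n$ matrices $x, y$ over $\Q$, with $n \geqslant 3$. The group $\langle x, y \rangle$ is dense, and its trace field has transcendence degree $n^2 - 1$. By Theorem 1(2), the only Brauer classes split by all maximal subfields generated by group words in $x$ and $y$ are the multiples of $[D]$.

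\sub{The assumptions.}\label{SS:Limits} Some condition on $K_0$ is needed in Theorem 1(2). Over a number field there are cubic division algebras with the same maximal subfields that generate different subgroups of the Brauer group \cite[\S 1]{CRR1}. They remain counterexamples, with the same $\Gamma$, over every purely transcendental extension.

Finite generation of the subgroups is needed in Theorem 3. If $[D']$ generates $\langle [D] \rangle$, then the groups $\mathrm{SL}_1(D)$ and $\mathrm{SL}_1(D')$ have the same maximal tori, so they are weakly commensurable.

In Theorem 2, the bound on $d(K_0)$ is used twice. The inequality $d \geqslant 3(n-1)$ provides three independent torsion loci, each of codimension $n - 1$. The inequality $d \geqslant n + 2$ makes $W_0$ at least two-dimensional. The range $1 \leqslant d(K_0) < \max(4, 3n-3)$ is not settled by this paper. There we have only the finiteness statement of Theorem 1(1).

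\end{document}
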